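\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lad}[2]{\langle #1\to #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Direct constructions of twofold triple systems\\
with cyclic 2-intersecting Gray codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{$2$-block-intersection graph} ($2$-BIG) of a twofold triple system
(TTS) has a vertex for each block, and joins two blocks when they have exactly
two common points. Erzurumluo\u{g}lu and Pike proved that, for $v\geq 3$, some
TTS of order $v$ has a Hamiltonian $2$-BIG precisely when $v\equiv 0$ or $1$
(modulo $3$) and $v\notin\{3,6\}$. We give a short, self-contained proof of
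their theorem. The systems of orders $3n$ and $3n+1$ are written down together
with their Hamilton cycles, by one method for odd $n$ and another for even $n$.
No induction or computer search is involved, and the only system that has to
be supplied separately is the one on four points.
\end{abstract}

\section{Introduction}

A \textit{twofold triple system} of order $v$, or TTS($v$), consists of $v$
\textit{points} and a multiset of $3$-sets of points, called \textit{triples}
or \textit{blocks}, in which every pair of points is covered exactly twice. It
is \textit{simple} when no block is repeated. Its
\textit{$2$-block-intersection graph} ($2$-BIG) is the graph on the blocks in
which adjacency means having exactly two common points. In the language of
Dewar and Stevens~\cite{DS}, a Hamilton path in this graph is a
\textit{$2$-intersecting Gray code}, and a Hamilton cycle is a \textit{cyclic}
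one.

Even a connected $2$-BIG may fail to be Hamiltonian, and the orders at which
this happens were found in~\cite{EP17}. In the positive direction, Dewar and
Stevens obtained the following families, which we quote in the form given
in~\cite{EP18}.

\begin{theorem}[\cite{DS}]\label{thm:DS}
Let $v\geq4$. Some \textnormal{TTS($v$)} has a Hamiltonian
\textnormal{$2$-BIG} whenever $v\equiv 3,7$ (modulo $12$), and whenever
$v\equiv 1,4$ (modulo $12$) and $5\nmid v$.
\end{theorem}

Erzurumluo\u{g}lu and Pike~\cite{EP18} completed the spectrum. Their proof is
an induction with four recursive steps, from order $v$ to orders $2v+1$, $2v+2$,
$3v$ and $3v+1$, and a fifth to order $3v+3$. It also draws on
Theorem~\ref{thm:DS}, Smith's theorem on Hamilton cycles in cubic graphs, a
bound on partial parallel classes, and listed systems of orders up to $18$.
Asplund and Keranen~\cite{AK} later treated triple systems of higher index with
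$v\equiv0,4$ (modulo $12$), but we know of no other proof covering all orders.
The proof given here is direct and uses none of these results.

Several familiar ideas go into it. We divide the points into three equal
classes, with possibly one point left over, as in the constructions of Bose and
Skolem and their twofold analogues (see~\cite[Chapters 1 and 2]{LR}). Most
triples join a point of one class to an edge of a zigzag path in another. These
paths go back to Walecki (see~\cite{Alspach}), and both a zigzag and its mirror
image are used in this way in the $2v+1$ Construction of~\cite{EP18}. For odd
class size we order a set of base blocks and develop the ordering under a
cyclic group. This is the standard device of lifting a Hamilton cycle from a
quotient (see~\cite{WG}); it is applied to sequences of triples, for a
different problem, in~\cite{PRS}. The way a point is added along a parallel
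class is taken from~\cite{EP18}. Our contribution is a choice of triples for
which the whole Hamilton cycle can be written down in a few lines.

Section~\ref{sec:def} sets up the notation. Sections~\ref{sec:odd}
and~\ref{sec:even} construct systems of orders $3n$ and $3n+1$ for odd and even
$n$ respectively. Section~\ref{sec:main} deals with $v\in\{3,4,6\}$ and so
completes the proofs of the two spectrum theorems of~\cite{EP18}:

\begin{theorem}\label{thm:cycle}
For $v\geq3$, some \textnormal{TTS($v$)} has a Hamiltonian
\textnormal{$2$-BIG} if and only if $v\equiv0$ or $1$ (modulo $3$) and
$v\notin\{3,6\}$.
\end{theorem}

\begin{theorem}\label{thm:path}
For $v\geq3$, some \textnormal{TTS($v$)} has a Hamilton path in its
\textnormal{$2$-BIG} if and only if $v\equiv0$ or $1$ (modulo $3$) and
$v\neq3$.
\end{theorem}

\section{Some Definitions}\label{sec:def}

We abbreviate $\{p,q\}$ to $pq$ and $\{p,q,r\}$ to $pqr$. A \textit{strip} is a
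sequence of triples in which consecutive terms share at least two points. It
runs \textit{from $e$ to $f$} if its first triple contains the pair $e$ and its
last contains the pair $f$. A strip from $e$ to $f$ followed by a strip from
$f$ to $g$ is a strip from $e$ to $g$. A strip from a pair to the same pair is
\textit{closed}. The reverse of a strip $S$ is written $\overline{S}$.

\begin{lemma}\label{lem:strip}
If $v\geq4$, a closed strip that lists the blocks of a \textnormal{TTS($v$)} is
a Hamilton cycle in its \textnormal{$2$-BIG}.
\end{lemma}

\begin{proof}
There are at least four blocks, so each block shares a pair with two others. A
repeated block could share a pair only with its own copy. Hence the system is
simple, and cyclically consecutive blocks meet in exactly two points.
\end{proof}

For a path or cycle $P=(q_0,\ldots,q_r)$ and a point $p$ not on it, the
\textit{fan} with \textit{apex} $p$ is the strip
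\[
p\vee P=(pq_0q_1,\ pq_1q_2,\ \ldots,\ pq_{r-1}q_r).
\]
When $P$ is a path, the fan covers $pq_i$ once if $q_i$ is an end of $P$, and
twice otherwise.

Our points will be $a_x,b_x,c_x$ for $x\in\Z_n$, together with $\infty$ when
the order is $3n+1$. For a sequence $P=(x_0,\ldots,x_r)$ in $\Z_n$ we put
$a[P]=(a_{x_0},\ldots,a_{x_r})$, and define $b[P]$ and $c[P]$ likewise.
Arithmetic on sequences is termwise.

\section{\boldmath $3n$ and $3n+1$ Constructions when $n$ is odd}
\label{sec:odd}

Let $n=2k+1\geq3$, and put $\varepsilon=(-1)^k$ and $t=\varepsilon-1$. In $\Z_n$
consider the path
\[
H=(h_0,\ldots,h_k)=(1,-3,5,\ldots),\qquad h_j=(-1)^j(2j+1),
\]
whose last two terms are $h_{k-1}=2\varepsilon$ and $h_k=0$. We need two facts
about it.
\begin{itemize}
\item[(1)] The differences $\pm(h_j-h_{j-1})$, $1\leq j\leq k$, give each
nonzero element of $\Z_n$ once.
\item[(2)] If $D$ is the multiset $\{h_0,h_1,\ h_1,h_2,\ \ldots,\
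h_{k-1},h_k\}$, then $D$, $-D$ and $\{1,-1\}$ together give each element of
$\Z_n$ twice.
\end{itemize}
The first holds because these differences are $\pm4,\pm8,\ldots,\pm4k$. The
second holds because $\pm1,\pm3,\ldots,\pm(n-2)$ are the nonzero elements of
$\Z_n$, while the ends of $H$ are $1$ and $0$.

Let $\tau$ be the permutation of the points that adds $1$ to every subscript.
Let $\sigma$ exchange $a_x$ with $c_x$ and fix $b_x$, for every $x$.

\medskip
\noindent\textbf{\boldmath $3n$ Construction}: Form the sequence of base
triples $S=(T,S_1,S_2,\overline{S_3})$ as follows.
\begin{itemize}
\item Type 1 triple: $T=a_1b_0c_{-1}$.
\item Type 2 triples: If $k$ is odd, $S_1=c_{-1}\vee a[2H-1]$. If $k$ is even,
$S_1$ is $a_1\vee c[1-2H]$ with its last triple $a_1c_{-3}c_1$ replaced by
$a_1c_{-3}a_{-3}$.
\item Type 3 triples: $S_2=b_t\vee a[t+H]$ and $S_3=a_t\vee b[t+H]$.
\end{itemize}
The blocks are the images of the triples of $S$ and $\sigma S$ under
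$\tau^0,\ldots,\tau^{n-1}$.

\medskip
\noindent\textbf{\boldmath $3n+1$ Construction}: In the system above, replace
each of the $n$ blocks $pqr=\tau^iT$ by $\infty pq$, $\infty pr$ and
$\infty qr$.

\medskip
For example, when $n=3$ and $n=5$ the sequence $S$ is, respectively,
\begin{gather*}
(a_1b_0c_2,\ c_2a_1a_2,\ b_1a_2a_1,\ a_1b_1b_2),\\
(a_1b_0c_4,\ a_1c_4c_2,\ a_1c_2a_2,\ b_0a_1a_2,\ b_0a_2a_0,\ a_0b_0b_2,\
a_0b_2b_1).
\end{gather*}

\begin{theorem}\label{thm:odd}
For odd $n\geq3$, these constructions give a \textnormal{TTS($3n$)} and a
\textnormal{TTS($3n+1$)} with Hamiltonian \textnormal{$2$-BIGs}.
\end{theorem}

\begin{proof}
We begin with order $3n$. Since $n$ is odd, every orbit of pairs under $\tau$
has length $n$. An orbit is determined by the two letters and the difference of
the subscripts, and we must check that $S$ and $\sigma S$ together cover each
orbit twice. For either parity of $k$, the $j$th triple of $S_1$ has two pairs
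$a_xc_y$, with $x-y=2h_{j-1}$ and $x-y=2h_j$. Its third pair is an $aa$ or $cc$
pair of difference $\pm2(h_j-h_{j-1})$.
\begin{itemize}
\item Pairs $a_xa_y$: by (1), each orbit occurs once in $S_2$, and once in
$S_1$ and $\sigma S_1$ together.
\item Pairs $b_xb_y$: by (1), each orbit occurs once in $S_3$ and once in
$\sigma S_3$.
\item Pairs $a_xb_y$: the values of $x-y$ in $S_2$, $S_3$, $T$, $\sigma T$ are
$D$, $-D$, $1$, $-1$, so (2) applies.
\item Pairs $a_xc_y$: the values of $x-y$ in $S_1$, $\sigma S_1$, $T$,
$\sigma T$ are $2D$, $-2D$, $2$, $-2$, so (2) applies again.
\end{itemize}
The $cc$ and $cb$ pairs follow by applying $\sigma$. Thus we have a TTS($3n$).

The last triple of $S_1$ contains $a_{-1}a_{-5}$ when $k$ is odd (so $t=-2$),
and $a_1a_{-3}$ when $k$ is even (so $t=0$). In both cases this pair is
$a_{t+1}a_{t-3}$, the first edge of $a[t+H]$. Hence the four parts of $S$ fit
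together:
\[
c_{-1}b_0\ \xrightarrow{\ T\ }\ a_1c_{-1}\ \xrightarrow{\ S_1\ }\
a_{t+1}a_{t-3}\ \xrightarrow{\ S_2\ }\ a_tb_t\
\xrightarrow{\ \overline{S_3}\ }\ a_tb_{t+1}.
\]
Put $\varphi=\sigma\tau^{\varepsilon}$. Then
$\varphi(c_{-1}b_0)=a_{\varepsilon-1}b_{\varepsilon}=a_tb_{t+1}$, so $S$ runs
from a pair to its image under $\varphi$. As $n$ is odd and
$\varepsilon=\pm1$, the permutation $\varphi$ generates
$\langle\sigma,\tau\rangle\cong\Z_2\times\Z_n$. Therefore
\[
(S,\ \varphi S,\ \varphi^2S,\ \ldots,\ \varphi^{2n-1}S)
\]
is a closed strip listing the blocks, and Lemma~\ref{lem:strip} applies.

The blocks $\tau^iT$ partition the $3n$ points, so the second construction
gives a TTS($3n+1$). In the Hamilton cycle just found, such a block $pqr$ meets
its predecessor and its successor in different pairs, say $pq$ and $qr$.
Substituting $(\infty pq,\infty pr,\infty qr)$ for each such block gives a
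closed strip listing the new blocks.
\end{proof}

\section{\boldmath $3n$ and $3n+1$ Constructions when $n$ is even}
\label{sec:even}

Let $n=2m$. In $\Z_n$ consider Walecki's Hamilton path
\[
W=(0,1,-1,2,-2,\ldots,m-1,-(m-1),m),
\]
whose edges are exactly the pairs with sum $0$ or $1$. The edges of $x+W$ are
the pairs with sum $2x$ or $2x+1$, and those of $x-W$ are the pairs with sum
$2x$ or $2x-1$. So the paths $x+W$ with $0\leq x<m$ partition the pairs of
$\Z_n$, as do the paths $x-W$. Both $x+W$ and $x-W$ run from $x$ to $x+m$.

\medskip
\noindent\textbf{\boldmath $3n$ and $3n+1$ Constructions}: Let $v=3n$ with
$n\geq4$, or $v=3n+1$ with $n\geq2$. For each $x\in\{0,\ldots,m-1\}$, write
$a,b,c$ for $a_x,b_x,c_x$ and $a',b',c'$ for $a_{x+m},b_{x+m},c_{x+m}$, and let
$\mathcal{B}_x$ consist of the following triples.
\begin{itemize}
\item Type 1 triples: those of $F_x=b\vee a[x+W]$ and $F'_x=b'\vee a[x-W]$.
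\item Type 2 triples: those of $c\vee b[x+W]$ and $c'\vee b[x+W]$.
\item Type 3 triples: those of $a\vee c[x+W]$ and $a'\vee c[x+W]$.
\item Type 4 triples: if $v=3n$, the triples $abc$, $ab'c'$, $a'bc'$ and
$a'b'c$; if $v=3n+1$, the triples $abc$ and $a'b'c'$ and the six triples of
$\infty\vee(a',c,b',a,c',b,a')$.
\end{itemize}
The blocks are the triples of $\mathcal{B}_0,\ldots,\mathcal{B}_{m-1}$.

\medskip
Two fans over the same path form a ladder in the $2$-BIG, and a ladder can be
traversed in several ways.

\begin{lemma}\label{lem:ladder}
Let $P$ be a path from $q$ to $q'$ with an odd number $r$ of edges, and let
$p,p'$ be two points not on $P$. The $2r$ triples of $p\vee P$ and $p'\vee P$
can be arranged as
\begin{itemize}
\item[\textnormal{(i)}] one strip from $pq$ to $p'q$;
\item[\textnormal{(ii)}] one strip from $pq$ to $p'q'$;
\item[\textnormal{(iii)}] two strips, from $pq$ to $p'q$ and from $pq'$ to
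$p'q'$, provided that $r\geq3$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $(p\vee P,\ \overline{p'\vee P})$. For (ii), let $e_1,\ldots,e_r$
be the edges of $P$ in order and take
$(pe_1,p'e_1,\ p'e_2,pe_2,\ \ldots,\ pe_r,p'e_r)$. For (iii), split $P$ at an
interior vertex and apply (i) to both parts, starting from $q$ and from $q'$.
\end{proof}

\begin{theorem}\label{thm:even}
Let $n$ be even. If $v=3n\geq12$ or $v=3n+1\geq7$, this construction gives a
\textnormal{TTS($v$)} with a Hamiltonian \textnormal{$2$-BIG}.
\end{theorem}

\begin{proof}
The triples of Types 1--3 cover each pair within a class twice. A pair from two
different classes occurs in just one of their fans. That fan covers it twice
unless the two subscripts agree modulo $m$, in which case it covers it once.
The Type 4 triples cover exactly these deficient pairs once more, and cover
each pair containing $\infty$ twice. So we have a TTS($v$).

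Fix $x$. We arrange the triples of Types 2--4 in $\mathcal{B}_x$ into a strip
$R_x$ that runs from $a'b'$ to $a'b$ if $x<m-1$, and from $a'b'$ to $ab$ if
$x=m-1$. Below, $\lad{e}{f}$ is a strip from $e$ to $f$ supplied by
Lemma~\ref{lem:ladder} with $r=n-1$. It is made of Type 2 triples when $e$ and
$f$ have letters $b,c$, and of Type 3 triples when they have letters $a,c$. The
last two columns show which part of the lemma is applied to each type.
\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cclcc}
$v$ & $x$ & $R_x$ & Type 2 & Type 3\\ \hline
$3n$ & $<m-1$ &
$a'b'c,\ \lad{a'c}{ac},\ abc,\ \lad{bc}{b'c'},$ & (ii) & (iii)\\
 & & \qquad $ab'c',\ \lad{ac'}{a'c'},\ a'bc'$ & & \\ \hline
$3n$ & $m-1$ &
$a'b'c,\ \lad{b'c}{b'c'},\ ab'c',\ \lad{ac'}{a'c'},$ & (iii) & (i)\\
 & & \qquad $a'bc',\ \lad{bc'}{bc},\ abc$ & & \\ \hline
$3n+1$ & $<m-1$ &
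$a'b'c',\ \lad{b'c'}{bc},\ abc,\ \lad{ac}{a'c},$ & (ii) & (i)\\
 & & \qquad $\infty\vee(a',c,b',a,c',b,a')$ & & \\ \hline
$3n+1$ & $m-1$ &
$a'b'c',\ \lad{b'c'}{b'c},\ \infty\vee(c,b',a,c',b,a',c),$ & (i) & (i)\\
 & & \qquad $\lad{a'c}{ac},\ abc$ & & \\ \hline
\end{tabular}
\end{center}
Part (iii) is used only when $v=3n$, and then $r\geq3$.

The fan $F'_x$ runs from $a_{x-1}a_x$ to $a'b'$, and $\overline{F_x}$ runs from
$a'b$ to $a_xa_{x+1}$. So for $x<m-1$,
\[
(F'_x,\ R_x,\ \overline{F_x})\quad\text{lists $\mathcal{B}_x$ as a strip from
$a_{x-1}a_x$ to $a_xa_{x+1}$.}
\]
Read forwards, $F_x$ runs from $ab$ to $a_{x+m}a_{x+m+1}$. So for $x=m-1$,
\[
(F'_x,\ R_x,\ F_x)\quad\text{lists $\mathcal{B}_x$ as a strip from
$a_{x-1}a_x$ to $a_{-1}a_0$.}
\]
Concatenating these strips for $x=0,\ldots,m-1$ lists all the blocks in a strip
from $a_{-1}a_0$ to $a_{-1}a_0$, and Lemma~\ref{lem:strip} applies.
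\end{proof}

\section{Main Results}\label{sec:main}

Three small orders remain to be considered.

\medskip
\noindent\textbf{\boldmath $v=3$:} The only system has two equal blocks, and
its $2$-BIG has no edge.

\medskip
\noindent\textbf{\boldmath $v=4$:} The four triples on four points form a
TTS($4$) whose $2$-BIG is $K_4$.

\medskip
\noindent\textbf{\boldmath $v=6$:} The triples $\{\infty,i,i+1\}$ and
$\{i,i+1,i+3\}$, for $i\in\Z_5$, form a TTS($6$). In its $2$-BIG the two
families induce $5$-cycles, with steps $1$ and $2$ respectively, and blocks
with the same $i$ are adjacent. This is the Petersen graph, an observation
credited to Mahmoodian in~\cite{EP18}. It has a Hamilton path but, as is well
known, no Hamilton cycle.

No other TTS($6$) has a connected $2$-BIG. Indeed, a repeated block is an
isolated vertex, so such a system is simple. The blocks through a point
$\infty$ then determine a $2$-regular simple graph on the other five points,
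which we label as the pentagon with sides $\{i,i+1\}$. The remaining five
blocks cover each side once. Every triple in $\Z_5$ contains a side, so each of
these blocks contains exactly one, and they are the triples $\{i,i+1,i+3\}$.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
A TTS($v$) has $v(v-1)/3$ blocks, so $v=3n$ or $v=3n+1$ for some $n\geq1$. We
have just seen that $v=3$ and $v=6$ admit no Hamiltonian $2$-BIG, and that
$v=4$ does. Every other such order is covered by Theorem~\ref{thm:odd} if $n$
is odd, and by Theorem~\ref{thm:even} if $n$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
The congruence is necessary as before. In view of Theorem~\ref{thm:cycle}, only
$v=3$ and $v=6$ are in question. As shown above, a Hamilton path exists for
$v=6$ and not for $v=3$.
\end{proof}

\end{document}
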